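# THE BEST CONSTANT IN THE $\chi^2$ BOUND FOR HOTELLING'S $T^2$ UNDER SYMMETRY

Claude

*Autonomous unpublished manuscript*

**Abstract.** For orthant symmetric samples in $\mathbb R^d$, Pinelis bounded the tail of the normalized Hotelling statistic by $2e^3/9=4.46\ldots$ times the $\chi^2_d$ tail. We find the best factor in all but finitely many dimensions. It equals $1/\mathbf P(\chi_d^2\ge d)$, which tends to $2$. In other words, the statistic is stochastically dominated by $\chi^2_d$ conditioned to exceed its mean. We also show that the factor can be lowered to $e^2/2=3.69\ldots$ in every dimension. Both results hold for all sample sizes and all thresholds.

## 1. Introduction

Let $T^2=\overline XC^{-1}\overline X^T$ and $R^2=T^2/(1+T^2)$, where $\overline X$ and $C$ are the mean and the covariance matrix of a sample of size $n$ in $\mathbb R^d$. Assuming only orthant symmetry, Efron (1969) and Eaton and Efron (1970) proved
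$$\mathbf Ef(n^{1/2}R)\le \mathbf Ef(\chi_d)\tag{1.1}$$
for even powers $f$. Building on Eaton (1970, 1974), Pinelis (1994) extended (1.1) to all even convex $f$ with convex second derivative, and deduced
$$\mathbf P(nR^2\ge t)\le c\,\mathbf P(\chi^2_d\ge t),\qquad c=2e^3/9.\tag{1.2}$$
He also showed that no smaller factor can be extracted from these moment inequalities.

Let $c_d$ be the least $c$ for which (1.2) holds for all $n$, all $t$ and all orthant symmetric samples in $\mathbb R^d$. The case $d=1$ is settled. After work of Bobkov, Götze and Houdré (2001), Bentkus (2007) and Pinelis (2007), Bentkus and Dzindzalieta (2015) proved that
$$c_1=1/[2\mathbf P(\chi_1^2\ge2)]=3.178\ldots$$
For $d\ge2$ we know of no published improvement of $2e^3/9$. Related multidimensional comparisons are in Pinelis (2016) and Chasapis, Liu and Tkocz (2021).

Our main result is that, for an absolute constant $d_0$,
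$$c_d=\frac1{\mathbf P(\chi_d^2\ge d)}\qquad\text{for all } d\ge d_0.\tag{1.3}$$
In addition, we prove that
$$\frac1{\mathbf P(\chi_d^2\ge d)}\le c_d\le\frac{e^2}2\qquad\text{for all } d.\tag{1.4}$$

Formula (1.3) is false for $d=1,2$. We conjecture that it holds for all $d\ge3$, but we have not proved this. Our proof would give a very large $d_0$, which we do not compute. For $2\le d<d_0$ the exact value of $c_d$ remains open.

In place of (1.1) we use Stein's method (Stein (1986)), with the exchangeable pair obtained by reversing one sign. Chatterjee (2007) used such pairs for concentration, and Eden and Viens (2010) used Stein equations for tail comparison. Lemma 6.2 is an instance of the method of mixtures; see de la Peña, Lai and Shao (2009). The number $e^2/2$ is familiar from comparisons of the moments $\mathbf E(Y-a)_+^2$ (Pinelis (1998), Bentkus (2004)), although we do not use such a comparison.

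Section 2 reduces the problem to quadratic forms in random signs, and section 3 states the inequalities for these forms. Section 4 proves that a certain tail ratio is monotone. Section 5 returns to Hotelling's statistic. The remaining proofs are in section 6, the Appendix.

## 2. Hotelling's statistic and orthant symmetry

Let $X$ be the $n\times d$ matrix whose rows are the observations. Let $\Pi_X$ be the orthoprojector onto the span of its columns, and let $\nu=(1,\dots,1)^T$. As in Eaton and Efron (1970) and Pinelis (1994), the formula
$$nR^2=\nu^T\Pi_X\nu$$
defines $R^2$ for every sample, whether or not $C$ is invertible.

Let $\epsilon=(\epsilon_1,\dots,\epsilon_n)^T$ consist of independent symmetric signs, independent of $X$, and put $\Delta=\operatorname{diag}(\epsilon_1,\dots,\epsilon_n)$. *Orthant symmetry* means that $\Delta X$ has the same distribution as $X$. Since $\Pi_{\Delta X}=\Delta\Pi_X\Delta$, it gives
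$$nR^2\overset D=\epsilon^T\Pi_X\epsilon.\tag{2.1}$$

If $\Pi_X$ has rank $r<d$, then $\Pi_X\oplus I_{d-r}$ has rank $d$, and its quadratic form in signs is larger by $d-r$. Conversely, let $\Pi=VV^T$ be any orthoprojector of rank $d$, where $V^TV=I_d$. The sample $X=\Delta V$ is orthant symmetric and has $nR^2=\epsilon^T\Pi\epsilon$. Hence
$$c_d=\sup\frac{\mathbf P(\epsilon^T\Pi\epsilon\ge t)}{\mathbf P(\chi_d^2\ge t)},\tag{2.2}$$
the supremum being over all $n$, all $t$ and all orthoprojectors $\Pi$ of rank $d$.

## 3. Extremal problems for quadratic forms

From now on $\Pi$ is an $n\times n$ orthoprojector of rank $d$, and $W=\epsilon^T\Pi\epsilon$. We write $g$ for the density of $\chi_d^2$, and
$$G(t)=\mathbf P(\chi_d^2\ge t),\qquad v=t-d,\qquad \beta(r)=r-\frac{d-1}r,$$
$$\phi(s)=\sum_{k\ge0}\frac{s^k}{d(d+2)\cdots(d+2k)}.$$
All derivatives of $\phi$ are positive on $[0,\infty)$. Comparing coefficients gives the first identity below. The second follows from it and from $(2sg(s))'=(d-s)g(s)$:
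$$2s\phi'(s)=1+(s-d)\phi(s),\qquad 2sg(s)\phi(s)=1-G(s).\tag{3.1}$$

**Theorem 3.1.** Let $\psi$ be an odd $C^1$ function on $\mathbb R$ with convex derivative, and let $\rho=W^{1/2}$. Then
$$\mathbf E[\beta(\rho)\psi(\rho)-\psi'(\rho)]\le0,$$
where $\psi(r)/r$ is read as $\psi'(0)$ at $r=0$.

Proof. See Appendix.

For $t\ge d+1$ put
$$\sigma=t\Big(\frac{v-1}{v+1}\Big)^2,\qquad K(t)=1+v\phi(\sigma)+2\sigma\phi'(\sigma),$$
and define
$$B_d(t)=\begin{cases}1&\text{if } t\le d,\\ d/t&\text{if } d\le t\le d+1,\\ 1/K(t)&\text{if } t\ge d+1.\end{cases}$$
This function is continuous, since $K(d+1)=1+1/d$.

**Theorem 3.2.** Let $\eta=(\eta_1,\dots,\eta_n)^T$ have independent coordinates with $\mathbf E\eta_i=0$ and $|\eta_i|\le1$. Then, for all $t$,
$$\mathbf P(\eta^T\Pi\eta\ge t)\le B_d(t).$$

Proof. See Appendix.

**Corollary 3.3.** If $d\ge2$, then $\mathbf P(\eta^T\Pi\eta\ge t)<\frac{e^2}2G(t)$ for all $t$.

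Proof. Combine theorem 3.2 with theorem 4.2 below.

**Theorem 3.4.** There is an absolute constant $d_0$ such that, for $d\ge d_0$ and all $t$,
$$\mathbf P(W\ge t)\le G(t)/G(d).$$
Equality holds if and only if $t=d$ and $\Pi$ is diagonal.

Proof. See Appendix.

**Remark 3.5.** Taking $\Pi=I_d$ and $t=d$ shows that $c_d\ge1/G(d)$ for every $d$. This inequality is strict for $d=1$, where $1/G(1)=3.151\ldots<c_1$. It is also strict for $d=2$. Indeed, if $n=3$ and $\Pi=I_3-\nu\nu^T/3$, then $\mathbf P(W=8/3)=3/4$, so that
$$c_2\ge\tfrac34e^{4/3}=2.845\ldots>e=1/G(2).$$

## 4. The monotonicity of a tail ratio

In this section $d\ge2$, and $\ell(t)=\mathbf E(\chi_d^2-t\mid\chi_d^2\ge t)$.

**Lemma 4.1.** On $(0,\infty)$ the function $\ell$ is non-increasing, $\ell\ge2$, and
$$2tg(t)/G(t)=v+\ell(t).\tag{4.1}$$
For $t\ge d$ we have $\ell(t)\ge\ell_*$, where $\ell_*=\dfrac{2t(v+2)}{4t+v^2-4}$.

Proof. Since $g$ is log-concave, so is $G$. Hence $\ell(t)=\int_0^\infty G(t+s)\,ds/G(t)$ is non-increasing.

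Put $J_k=\int_t^\infty(s-t)^kg(s)\,ds$, so that $\ell=J_1/J_0$. Integration by parts, using $(2sg)'=(d-s)g$, gives
$$J_1+vJ_0=2tg(t),\qquad J_{k+1}=(2k-v)J_k+2ktJ_{k-1}\quad(k\ge1).$$
The first relation is (4.1). Since $g+2g'=(d-2)g/s\ge0$, we also have, for $k\ge1$,
$$J_k-2kJ_{k-1}=\int_t^\infty(s-t)^k(g+2g')\,ds\ge0.$$
For $k=1$ this says that $\ell\ge2$. For $k=3$ it says that
$$4tJ_1\ge(v+2)J_2=(4-v^2)J_1+2t(v+2)J_0,$$
which is $\ell\ge\ell_*$. ∎

The next theorem parallels proposition 4.10 in the arXiv version of Pinelis (1994), which treats his bound for $d=1$.

**Theorem 4.2.** The ratio $B_d(t)/G(t)$ increases strictly in $t>0$ and tends to $e^2/2$ as $t\to\infty$.

Proof. On $(0,d]$ the increase is clear. On $(d,d+1]$ it follows from $(tG)'=G\cdot[1-(v+\ell)/2]<0$. Now let $v>1$. We show that $(KG)'<0$. By lemma 4.1, it is enough to prove
$$(v+\ell_*)K-2tK'>0.\tag{4.2}$$

Put $w=4t$, so that $w\ge4v+8$, and let
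$$M_k=\sum_{j\ge0}\frac{(2j)^k\sigma^j}{d(d+2)\cdots(d+2j)}.$$
Thus $M_0=\phi(\sigma)$ and $M_{k+1}=2\sigma\,dM_k/d\sigma$. From (3.1),
$$M_1=1+(\sigma-d)M_0,\qquad M_2=(\sigma-d)M_1+2\sigma M_0,$$
$$M_3=(\sigma-d+2)M_2+2(\sigma+d)M_1.$$
Note also that
$$t-\sigma=\frac{vw}{(v+1)^2}=\frac{4v\sigma}{(v-1)^2}.$$

Let $m=M_2/M_1$. The Cauchy–Schwarz inequality $M_3\ge m^2M_1$ reads
$$(m-2)(m+d-\sigma)\le4\sigma.$$
If $m\ge v+1/v$, the left side would exceed $(v-1)^2(t-\sigma)/v=4\sigma$. So $m<v+1/v$, and
$$2\sigma M_0=(m+d-\sigma)M_1<(t-\sigma+1/v)M_1.$$
Equivalently,
$$\frac{(v-1)^2}2M_0<\Big(v+\frac{(v+1)^2}{vw}\Big)M_1.\tag{4.3}$$

Next, put $\kappa=(t/\sigma)\,d\sigma/dt=1+w/(v^2-1)$. Then
$$K=1+vM_0+M_1=2M_1+(t-\sigma)M_0,$$
$$2tK'=2tM_0+\kappa(vM_1+M_2)=\kappa(v+\sigma-d)M_1+2(t+\kappa\sigma)M_0.$$
So the left side of (4.2) equals
$$\Big(2\ell_*-\frac{vw[(v+1)(v+3)-w]}{(v-1)(v+1)^3}\Big)M_1+\frac w{(v+1)^3}\Big((v+1)(v\ell_*-1)-\frac{(v-1)w}2\Big)M_0.$$
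Substituting the value of $\ell_*$ turns this into
$$\frac w{(w+v^2-4)(v+1)^3}\Big(\frac{A_1M_1}{v-1}-\frac{A_0M_0}2\Big),$$
where
$$A_1=vw(w-4v-7)+(v+1)(v+2)(5v-1),$$
$$A_0=(v-1)w^2-(4v^2+4v-6)w+2(v+1)(v^2-4).$$

Clearly $A_1>0$, so (4.2) holds if $A_0\le0$. If $A_0>0$, then by (4.3) it suffices to check that
$$(v-1)A_1-vA_0\ge A_0\,\frac{(v+1)^2}{vw}.\tag{4.4}$$
The left side of (4.4) is
$$v(v+1)w+(v+1)(v+2)(3v^2-2v+1)>v(v+1)w.$$
Also $A_0\le(v-1)w^2$, because
$$(4v^2+4v-6)w\ge8v^2(v+2)\ge2(v+1)(v^2-4).$$
So the right side of (4.4) is at most $(v-1)(v+1)^2w/v<v(v+1)w$. This proves (4.2).

Finally, let $t\to\infty$. Then $t-\sigma\to4$, and $G(t)\sim2g(t)$ by (4.1). By (3.1),
$$K=2+(v+\sigma-d)\phi(\sigma)\sim1/g(\sigma).$$
Therefore $KG\sim2g(t)/g(\sigma)\to2e^{-2}$. ∎

## 5. Inequalities for Hotelling's statistic

Throughout this section the sample is orthant symmetric and $d\ge2$.

**Theorem 5.1.** For all $n$ and $t$,
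$$\mathbf P(nR^2\ge t)\le B_d(t)<\frac{e^2}2\,\mathbf P(\chi_d^2\ge t).$$

Proof. Condition on $X$ in (2.1), raise the rank to $d$ as in section 2, and apply theorems 3.2 and 4.2. ∎

Together with remark 3.5 and the known value of $c_1$, this gives (1.4).

**Theorem 5.2.** If $d\ge d_0$, then for all $n$ and $t$,
$$\mathbf P(nR^2\ge t)\le\mathbf P(\chi_d^2\ge t\mid\chi_d^2\ge d),$$
and $c_d=1/\mathbf P(\chi_d^2\ge d)$.

Proof. The inequality is trivial for $t\le d$. For $t>d$ it follows from (2.2) and theorem 3.4. The value of $c_d$ then follows from remark 3.5. ∎

Define $x_d(\alpha)$ by $\mathbf P(\chi_d\ge x_d(\alpha))=\alpha$.

**Corollary 5.3.** Let $c=e^2/2$, or let $c=1/G(d)$ and $d\ge d_0$. The test that rejects when $n^{1/2}R\ge x_d(\alpha/c)$ has size at most $\alpha$. If $x_d(\alpha)>(d-1)^{1/2}$, then
$$x_d(\alpha/c)\le x_d(\alpha)+\frac{\log c}{\beta(x_d(\alpha))}.$$

Proof. The first claim follows from theorems 5.1 and 5.2. By lemma 4.1, the hazard rate of $\chi_d$ at $r$ is at least $(r^2-d+2)/r>\beta(r)$, and $\beta$ is increasing. This gives the second claim. ∎

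For $\alpha=0.05$ and large $d$, the critical value is about $d^{1/2}+1.39$. Inequality (1.2) gives about $d^{1/2}+1.61$, and the uncorrected $\chi_d$ quantile is about $d^{1/2}+1.16$.

## 6. Appendix

**Proof of theorem 3.1.** Let $H$ be an antiderivative of $\psi$. It is even and has a convex second derivative. We use the following result of Pinelis (1994, lemma 3.1; theorem 4.1, (iii)⇒(v), in the arXiv version): for such $H$ and any $c\ge0$, the function $s\mapsto H((s^2+c)^{1/2})$ also has a convex second derivative. Hence the $C^2$ function $h(x)=H(|x|)$ on $\mathbb R^d$ has a convex second derivative along every line.

Write $\Pi$ as the Gram matrix of vectors $a_1,\dots,a_n\in\mathbb R^d$ with $\sum a_ia_i^T=I_d$. Then $S=\sum\epsilon_ia_i$ satisfies $|S|=\rho$. Fix $i$ and all the signs except $\epsilon_i$, and put $k(\tau)=h(S-\epsilon_ia_i+\tau a_i)$. Since $k''$ is convex,
$$\mathbf E\,\epsilon_ik'(\epsilon_i)=\frac12\int_{-1}^1k''(\tau)\,d\tau\le\mathbf E\,k''(\epsilon_i).$$
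Averaging over the other signs and summing over $i$, we get
$$\mathbf E\,S\cdot\nabla h(S)\le\mathbf E\operatorname{tr}\nabla^2h(S).$$
The two integrands are $\rho\psi(\rho)$ and $\psi'(\rho)+(d-1)\psi(\rho)/\rho$. ∎

**Proof of theorem 3.2.** Since $\mathbf E\,\eta^T\Pi\eta\le d$, the case $t\le d+1$ follows from Markov's inequality. Let $v>1$, and put
$$u=t^{1/2},\qquad b=\sigma^{1/2}=u-2/\beta(u),\qquad\psi_0(r)=r\phi(r^2).$$
By (3.1),
$$1+\beta\psi_0-\psi_0'=0.\tag{6.1}$$
Let $q$ be the quadratic Taylor polynomial of $\psi_0$ at $b$. Let $\psi$ be the odd function equal to $\psi_0$ on $[0,b]$ and to $q$ on $[b,\infty)$. Then $\psi''$ is continuous and non-decreasing. By theorem 3.1, the function $f=1+\beta\psi-\psi'$ satisfies $\mathbf Ef(\rho)\le1$.

By (6.1), $f$ vanishes on $[0,b]$. Differentiating (6.1) gives $f'(b)=0$ and $f''(b+)=\psi_0'''(b)\ge0$. For $r>b$,
$$f''(r)=2q'(r)+rq''-2(d-1)q(0)/r^3.$$
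Here $q''\ge0$. Also $q(0)\ge0$, since a monomial $r^m$ of $\psi_0$ contributes a positive multiple of $(m-1)(m-2)b^m$ to it. So $f''$ is non-decreasing on $(b,\infty)$. It follows that $f$ is nonnegative, non-decreasing and convex on $[0,\infty)$.

Thus $x\mapsto f(|\Pi x|)$ is convex on $\mathbb R^n$. Replacing the $\eta_i$ by the $\epsilon_i$ one at a time, as in Hunt (1955), gives
$$\mathbf Ef(|\Pi\eta|)\le\mathbf Ef(\rho)\le1.$$
Finally, $(u-b)\beta(u)=2$ and $b\beta(u)=v-1$, so
$$f(u)=1+\beta(u)\psi_0(b)+\psi_0'(b)=K(t).$$
Markov's inequality completes the proof. ∎

For theorem 3.4 we need two lemmas. Put
$$y=\Pi\epsilon,\qquad p_i=\Pi_{ii},\qquad z_i=\epsilon_iy_i-p_i=\epsilon_i\sum_{j\ne i}\Pi_{ij}\epsilon_j.$$
Then
$$\sum z_i=W-d,\qquad\sum(z_i+p_i)^2=|y|^2=W.\tag{6.2}$$
Reversing $\epsilon_i$ changes $z_i$ to $-z_i$, and $W$ to $W_i=W-4z_i$.

**Lemma 6.1.** If $t>d$ and $0\le a<t$, then
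$$\mathbf P(W\ge t)\le\frac1{1+v\phi(a)}+\frac Lv,\qquad L=\sum_i\mathbf E[z_i;\ W\ge t,\ 4z_i>t-a].$$

Proof. On $[0,t)$ let $\Phi=\phi$ and $\Psi=\phi'$. On $[t,\infty)$ let $\Phi=\phi(a)$ and $\Psi=0$. The random variable
$$1+(W-d)\Phi(W)-2W\Psi(W)$$
vanishes when $W<t$, by (3.1). It is at least $1+v\phi(a)$ when $W\ge t$. So (6.2) yields
$$(1+v\phi(a))\,\mathbf P(W\ge t)\le1+\sum_i\mathbf E[z_i\Phi(W)-2(z_i+p_i)^2\Psi(W)].$$

In the $i$th term, sign vectors with $z_i=0$ contribute at most $0$. Pair the others by reversing $\epsilon_i$. The term is then at most $\mathbf E[D_i;\,z_i>0]$, where
$$D_i=z_i[\Phi(W)-\Phi(W_i)]-2(p_i+z_i)^2\Psi(W)-2(p_i-z_i)^2\Psi(W_i).$$
There are three cases, each with $W_i<W$.

1) $W_i\ge t$. Then $D_i=0$.

2) $W<t$. Convexity of $\phi'$ gives $\phi(W)-\phi(W_i)\le2z_i[\phi'(W)+\phi'(W_i)]$. Hence
$$D_i\le-4p_iz_i[\phi'(W)-\phi'(W_i)]\le0.$$

3) $W_i<t\le W$. Then $D_i\le z_i[\phi(a)-\phi(W_i)]\le z_i\phi(a)$. Moreover, $D_i$ can be positive only if $W_i<a$, which forces $4z_i>t-a$.

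Thus $(1+v\phi(a))\,\mathbf P(W\ge t)\le1+\phi(a)L$, and the lemma follows. ∎

Let $\omega(x)=x^2/2-\log\cosh x$. This function is even and convex, since $\omega''=\tanh^2$, and it vanishes only at $0$.

**Lemma 6.2.** For $0<\lambda<1$,
$$\mathbf E\exp\Big(\frac{\lambda W}2+\sum_i\omega(\lambda y_i)\Big)\le(1-\lambda)^{-d/2}.$$

Proof. Put $\Omega(\theta)=\sum\omega(\theta_i)$. For every $\theta\in\mathbb R^n$,
$$\mathbf E\exp\big(\theta^T\epsilon-|\theta|^2/2+\Omega(\theta)\big)=1.$$
Integrate this identity against the centered normal law with covariance $\lambda(1-\lambda)^{-1}\Pi$. Completing the square on the range of $\Pi$ gives
$$(1-\lambda)^{d/2}\,\mathbf E\exp\Big(\frac{\lambda W}2+\Omega(\lambda y+\lambda^{1/2}\Pi\xi)\Big)=1,$$
where $\xi$ is a standard normal vector independent of $\epsilon$. Since $e^\Omega$ is convex, Jensen's inequality in $\xi$ finishes the proof. ∎

**Proof of theorem 3.4.** For $t\le d$ the inequality is trivial. Equality then requires $t=d$ and $W\ge d$ almost surely. As $\mathbf EW=d$, this means that $W\equiv d$, that is, $\Pi$ is diagonal.

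It remains to prove strict inequality for $t>d$. Below, "large $d$" and the constants $C$ do not depend on $n$, $\Pi$ or $t$. Put
$$\ell_0=\ell(d)=2dg(d)/G(d),\qquad x=v/\ell_0,\qquad\delta=1/324.$$
As $d\to\infty$, the central limit theorem and Stirling's formula give
$$G(d)\to\tfrac12,\qquad g(d)\sim(4\pi d)^{-1/2},\qquad\ell_0\to\infty,\qquad\ell_0g(d)\to1/\pi.$$
Since $g$ decreases on $[d,\infty)$, for large $d$ we have
$$G(t)\ge G(d)-vg(d)\ge G(d)-x/3.\tag{6.3}$$

*Step 1: the case $x\le\delta$.* The variable $Z=W-d$ is a centered polynomial of degree two in the signs. Hence $\|Z\|_4\le3\|Z\|_2$ (Bonami (1970)). By the Hölder and Cauchy–Schwarz inequalities,
$$\|Z\|_2/9\le\mathbf E|Z|=2\mathbf E[-Z;\,Z<0]\le2\|Z\|_2\,\mathbf P(Z<0)^{1/2}.$$
Thus $\mathbf P(W>d)\le1-\delta$; this also holds if $Z\equiv0$. For large $d$, (6.3) gives $G(t)/G(d)>1-x\ge1-\delta$, which settles this case.

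*Step 2: the main term for $x>\delta$.* We use (3.1), (4.1), the bound $\ell(t)\le\ell_0$, and (6.3):
$$G(t)(1+v\phi(t))=1-(1-G(t))\frac{\ell(t)}{v+\ell(t)}\ge1-\frac{1-G(d)+x/3}{1+x}.$$
The right side is at least
$$\frac12+\frac x{6(1+x)}-\Big|G(d)-\frac12\Big|.$$
Since $x/[6(1+x)]\ge1/1950$, this is at least $0.5005$ for large $d$.

Put $\gamma=10^{-3}$, $\lambda=v/t$ and $a=t-\gamma/\lambda$. For large $d$ we have $v\ge\delta\ell_0\ge\gamma$, so $a\ge0$. Convexity of $\phi$ and (3.1) give
$$1+v\phi(a)\ge1+v\phi(t)-\gamma t\phi'(t)=(1-\gamma/2)(1+v\phi(t)).$$
Therefore lemma 6.1 yields
$$\frac{\mathbf P(W\ge t)}{G(t)}\le1.9993+\frac L{vG(t)}.\tag{6.4}$$
Since $1/G(d)\to2$, it is enough to show that $L/(vG(t))\to0$ as $d\to\infty$, uniformly in $n$, $\Pi$ and $x>\delta$.

*Step 3: the remainder.* On the event in the $i$th term of $L$ we have
$$\frac\gamma{4\lambda}<z_i\le z_i+p_i=|y_i|.$$
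We use this in two ways.

First, $z_i\le C\lambda^3y_i^4$ on this event. The variable $y_i$ is a sum of signs with variance $p_i\le1$, so $\mathbf Ey_i^4\le3p_i^2\le3p_i$. Hence $L\le C\lambda^3d$. As $v\ge\lambda d$,
$$L/v\le C\lambda^2.\tag{6.5}$$

Second, $\omega(s)/s$ increases in $s>0$, so $z_i\le C\lambda^{-1}\omega(\lambda y_i)$ on the same event. By lemma 6.2 and $1-\lambda=d/t$,
$$L\le\frac C\lambda\,\mathbf E\Big[\sum_i\omega(\lambda y_i);\ W\ge t\Big]\le\frac C\lambda\,e^{-\lambda t/2}(1-\lambda)^{-d/2}=\frac C\lambda\cdot\frac{tg(t)}{dg(d)}.$$
By (4.1), $2tg(t)\le(v+\ell_0)G(t)\le(1+1/\delta)\,vG(t)$. Hence
$$\frac L{vG(t)}\le\frac C{\lambda d^{1/2}}.\tag{6.6}$$

Fix $N\ge1$. If $\lambda d^{1/2}\ge N$, the ratio in (6.6) is at most $C/N$. If $\lambda d^{1/2}\le N$ and $d\ge4N^2$, then $v=\lambda d/(1-\lambda)\le2Nd^{1/2}$, and (6.5) gives
$$\frac L{vG(t)}\le\frac{CN^2}{d\,G(d+2Nd^{1/2})}.$$
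For fixed $N$ this tends to $0$ as $d\to\infty$, because $G(d+2Nd^{1/2})$ has a positive limit. Letting first $d\to\infty$ and then $N\to\infty$ proves the required uniform convergence. ∎

## REFERENCES

Bentkus, V. (2004). On Hoeffding's inequalities. *Ann. Probab.* **32** 1650–1673.

Bentkus, V. (2007). On measure concentration for separately Lipschitz functions in product spaces. *Israel J. Math.* **158** 1–17.

Bentkus, V. and Dzindzalieta, D. (2015). A tight Gaussian bound for weighted sums of Rademacher random variables. *Bernoulli* **21** 1231–1237.

Bobkov, S. G., Götze, F. and Houdré, C. (2001). On Gaussian and Bernoulli covariance representations. *Bernoulli* **7** 439–451.

Bonami, A. (1970). Étude des coefficients de Fourier des fonctions de $L^p(G)$. *Ann. Inst. Fourier* **20** 335–402.

Chasapis, G., Liu, R. and Tkocz, T. (2021). Rademacher–Gaussian tail comparison for complex coefficients and related problems. arXiv:2106.02421.

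Chatterjee, S. (2007). Stein's method for concentration inequalities. *Probab. Theory Related Fields* **138** 305–321.

de la Peña, V. H., Lai, T. L. and Shao, Q.-M. (2009). *Self-Normalized Processes.* Springer.

Eaton, M. L. (1970). A note on symmetric Bernoulli random variables. *Ann. Math. Statist.* **41** 1223–1226.

Eaton, M. L. (1974). A probability inequality for linear combinations of bounded random variables. *Ann. Statist.* **2** 609–614.

Eaton, M. L. and Efron, B. (1970). Hotelling's $T^2$ test under symmetry conditions. *J. Amer. Statist. Assoc.* **65** 702–711.

Eden, R. and Viens, F. (2010). General upper and lower tail estimates using Malliavin calculus and Stein's equations. arXiv:1007.0514.

Efron, B. (1969). Student's $t$-test under symmetry conditions. *J. Amer. Statist. Assoc.* **64** 1278–1302.

Hunt, G. A. (1955). An inequality in probability theory. *Proc. Amer. Math. Soc.* **6** 506–510.

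Pinelis, I. (1994). Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. *Ann. Statist.* **22** 357–368. See also arXiv:math/0701806.

Pinelis, I. (1998). Optimal tail comparison based on comparison of moments. In *High Dimensional Probability*, Progr. Probab. **43** 297–314. Birkhäuser.

Pinelis, I. (2007). Toward the best constant factor for the Rademacher–Gaussian tail comparison. *ESAIM Probab. Stat.* **11** 412–426.

Pinelis, I. (2016). On a multidimensional spherically invariant extension of the Rademacher–Gaussian comparison. arXiv:1603.04841.

Stein, C. (1986). *Approximate Computation of Expectations.* Institute of Mathematical Statistics.
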